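\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[matrix,arrow]{xy}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Fano threefolds of degree $22$ and del Pezzo surfaces]{Fano threefolds of degree $22$ and del Pezzo surfaces of degree $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Shramov computed the equivariant $\alpha$-invariants of the smooth prime Fano threefolds of degree $22$ with a $\CC^\ast$-action.
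We give a short proof of their theorem. It rests on the observation that the quotient of such a threefold by $\CC^\ast$ is a del Pezzo surface of degree $1$.
\end{abstract}

\maketitle

We work over $\CC$ throughout.

\section{Introduction}
\label{section:intro}

Smooth Fano threefolds of Picard rank $1$ and degree $22$ with a faithful action of $\CC^\ast$ form a one-parameter family.
Kuznetsov and Prokhorov \cite[Theorem~1.3]{KP} showed that its members $V_u$ are indexed by $u\in\CC\setminus\{0,1\}$, and that
$\mathrm{Aut}(V_u)\cong\CC^\ast\rtimes\mumu_2$ for $u\ne-\frac14$; see \cite{DFK} for another approach.
The remaining member is the Mukai--Umemura threefold, whose automorphism group is $\mathrm{PGL}_2(\CC)$.
In either case $\mathrm{Aut}(V_u)$ contains an algebraic subgroup
$$
G\cong\CC^\ast\rtimes\mumu_2,
$$
which is unique up to conjugation.

By Demailly's formula \cite[Theorem~A.3]{CS-UMN}, Tian's invariant $\alpha_G(V_u)$ is the supremum of the rational numbers $\epsilon$ such that
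$(V_u,\frac{\epsilon}{n}\mathcal{D})$ is log canonical for all $n>0$ and all non-empty $G$-invariant linear systems $\mathcal{D}\subset|-nK_{V_u}|$.
Donaldson \cite{Donaldson} found that the analogous invariant of the Mukai--Umemura threefold with respect to $\mathrm{PGL}_2(\CC)$ is $\frac56$.
Dinew, Kapustka and Kapustka \cite[Problem~7.1]{DKK} asked for the value of $\alpha_G(V_u)$, and Cheltsov and Shramov gave the answer.

\begin{theorem}[{\cite{CS}}]
\label{theorem:main}
For every $u\in\CC\setminus\{0,1\}$, the number $\alpha_G(V_u)$ equals
$$
\varepsilon(u)=\begin{cases}
2/3 & \text{if } u=2,\\
3/4 & \text{if } u=3/4,\\
4/5 & \text{otherwise.}
\end{cases}
$$
\end{theorem}

By Tian's criterion \cite{Tian}, the inequality $\alpha_G(V_u)>\frac34$ guarantees a K\"ahler--Einstein metric. This gives

\begin{corollary}[{\cite{CS}}]
The threefold $V_u$ carries a K\"ahler--Einstein metric whenever $u\notin\{\frac34,2\}$.
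\end{corollary}

Fujita \cite{Fujita}, building on \cite{CS}, later removed the two exceptions.

The purpose of this paper is to give a simpler proof of Theorem~\ref{theorem:main}.
The proof in \cite{CS} uses connectedness and subadjunction to produce a $G$-invariant curve of small degree in $V_u$.
It then classifies such curves and excludes them by means of three Sarkisov links.
We need none of these steps. Apart from the construction of $V_u$, we use only textbook properties of log canonical pairs.

The argument goes as follows. The $G$-invariant part of the anticanonical ring of $V_u$ turns out to be a polynomial ring with generators of degrees $1$, $1$, $2$.
The quotient of $V_u$ by $\CC^\ast$ is a double cover $S$ of $\PP(1,1,2)$, namely a del Pezzo surface of degree~$1$ with three singular points,
of types $\mathbf{A}_1$, $\mathbf{A}_2$ and $\mathbf{A}_4$.
These points account for the numbers $\frac34$, $\frac23$ and $\frac45$, respectively.
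On $S$, the required multiplicity bounds come from the equality $K_S^2=1$.
To return to $V_u$, we complete the boundary to a log Calabi--Yau one. Its log canonicity can then be checked on the birational model $S\times\PP^1$.

Several ingredients are borrowed.
The idea of computing $\alpha$-invariants on a torus quotient, and of comparing log Calabi--Yau pairs when the quotient map is only rational, is due to S\"u\ss{}~\cite{Suess}.
The $\alpha$-invariants of Du Val del Pezzo surfaces of degree $1$ were found by Cheltsov and Kosta \cite{CK}, after work of Park \cite{Park} and Cheltsov \cite{Cheltsov}.
Their result covers our Proposition~\ref{proposition:surface}, but we do not use it, because the case we need has a short direct proof.
Finally, the three divisors that give the upper bound are the ones found in \cite{CS}.

In \S\ref{section:construction}, we recall the construction of $V_u$ and choose coordinates.
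In \S\ref{section:invariants}, we find all $G$-invariant pluri-anticanonical divisors.
In \S\ref{section:surface}, we describe the surface $S$, and in \S\ref{section:pencil} we estimate log canonical thresholds on it.
Theorem~\ref{theorem:main} is deduced in \S\ref{section:proof}.

\section{Kuznetsov--Prokhorov construction}
\label{section:construction}

Fix $u\in\CC\setminus\{0,1\}$, and write $V=V_u$ and $\varepsilon=\varepsilon(u)$.
Let $Q\subset\PP^4$ be the smooth quadric
$$
yt-z^2=u(xw-z^2).
$$
The group $G$ acts on $Q$: the torus $\CC^\ast$ scales $x,y,z,t,w$ with weights $-3,-2,0,2,3$, and an involution $\iota$ interchanges $x$ with $w$ and $y$ with $t$.
The closure $\Gamma$ of the orbit of $(1:1:1:1:1)$ is a smooth sextic curve.
It lies on the surface $F=Q\cap\{xw=z^2\}$.
The following result serves as the definition of $V$.

\begin{theorem}[{\cite[Theorems~2.2 and~2.6, Remark~2.8]{KP}}]
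\label{theorem:KP}
There is a $G$-equivariant diagram
$$
\xymatrix{Q&\widetilde{Q}\ar[l]_{\pi}\ar@{-->}[r]^{\chi}&\widetilde{V}\ar[r]^{\phi}&V}
$$
in which $\pi$ is the blow up of $\Gamma$, the map $\chi$ is a flop, and $\phi$ is the blow up of a smooth conic $\mathcal{C}\subset V$.
The exceptional divisor of $\phi$ is the proper transform of $F$.
The proper transform $R\subset V$ of the exceptional divisor $E$ of $\pi$ satisfies $R\sim-2K_V$ and $\mult_{\mathcal{C}}R=5$.
\end{theorem}

Let $H$ be the pull-back to $\widetilde{Q}$ of the hyperplane class.
A flopping curve $Z$ has $(3H-E)\cdot Z=0$ and $H\cdot Z>0$. Thus $(2H-E)\cdot Z<0$, and $Z$ lies on the proper transform of $F$.
Consequently, the affine variety
$$
U=Q\setminus\big(F\cup\{z=0\}\big)
$$
is also an open subset of $V$. Exactly two prime divisors of $V$ lie outside $U$.
One is $R$. The other is the proper transform $T$ of the smooth quadric surface $Q\cap\{z=0\}$.

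In the chart $z=1$, put
$$
r=xw-1,\qquad p=x^2t^3,\qquad q=y^3w^2,\qquad \theta=x/y.
$$
The equation of $Q$ reads $yt=1+ur$, so that
\begin{equation}
\label{equation:pq}
pq=(1+r)^2(1+ur)^3.
\end{equation}
Since $y=\theta^2(1+ur)^3/p$ and $x=\theta y$, the functions $r,p,\theta$ are coordinates on the part of $Q$ where $xyztw\ne0$.
In particular, $\CC(V)=\CC(r,p,\theta)$.
The curve $\Gamma$ is given by $r=p-1=0$. Hence
\begin{equation}
\label{equation:m}
r,\qquad m=\frac{p-1}{r},\qquad \theta
\end{equation}
are coordinates near a general point of $R$, and there $R$ is given by $r=0$.

\begin{lemma}
\label{lemma:form}
The form
$$
\Omega=\frac{dr}{r}\wedge\frac{dp}{p}\wedge\frac{d\theta}{\theta}
$$
has divisor $-T$ on $V$. In particular, $T\sim-K_V$.
\end{lemma}

\begin{proof}
We have
$$
r\Omega=dr\wedge\frac{dx}{x}\wedge\frac{dy}{y}=\frac{dw\wedge dx\wedge dy}{y}.
$$
Up to sign, this is the Poincar\'e residue on the affine quadric $Q\cap\{z\ne0\}$.
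So it has no zeros or poles there, and it has a triple pole along $T$.
The function $r$ is invertible on $U$ and has a double pole along $T$.
Thus $\Omega$ has no zeros or poles on $U$, and $\ord_T\Omega=-1$.
Finally, $\Omega=(p\theta)^{-1}dr\wedge dm\wedge d\theta$, which gives $\ord_R\Omega=0$.
\end{proof}

\section{Invariant divisors}
\label{section:invariants}

Put $b=2+3u$, and expand \eqref{equation:pq} as
\begin{equation}
\label{equation:kappa}
pq=1+br+r^2\kappa(r).
\end{equation}
Here $\kappa$ is a cubic polynomial with leading coefficient $u^3$. Define
\begin{equation}
\label{equation:s}
s=\frac{p+q-2-br}{r^2}.
\end{equation}
Let $W_n$ be the span of the monomials $r^is^j$ with $i,j\geqslant0$ and $2i+j\leqslant n$.

\begin{lemma}
\label{lemma:invariants}
The $G$-invariant rational functions $\varphi\ne0$ on $V$ with $nT+\dv_V\varphi\geqslant0$ are exactly the non-zero elements of $W_n$.
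\end{lemma}

\begin{proof}
Every monomial of weight zero in $x,y,t,w$ is a product of powers of $xw$, $yt$, $p$ and $q$.
So the algebra $\mathcal{O}(U)^{\CC^\ast}$ is generated by $r^{\pm1}$, $p$ and $q$.
The involution $\iota$ fixes $r$ and interchanges $p$ with $q$, while $pq\in\CC[r]$. Therefore
$$
\mathcal{O}(U)^G=\CC[r^{\pm1},p+q]=\CC[r^{\pm1},s].
$$
It remains to find the orders along $R$ and $T$ of a non-zero element $\varphi=\sum c_{ij}r^is^j$ of this algebra.

In the coordinates \eqref{equation:m}, we have
$$
s=\frac{m^2-bm+\kappa(r)}{1+rm}.
$$
Thus $s$ restricts to a non-constant function on $R$, and
$$
\ord_R\varphi=\min\{i\mid c_{ij}\ne0\}.
$$

The restriction of $s^2/r$ to $T$ is $(x^2t^3+y^3w^2)^2/(xw)^5$.
It is not constant, since its value at $(1:y:0:u/y:1)$ is $(u^3y^{-3}+y^3)^2$.
As $\ord_Tr=-2$, it follows that $\ord_Ts=-1$ and
$$
\ord_T\varphi=-\max\{2i+j\mid c_{ij}\ne0\}.
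$$
These two formulas prove the lemma.
\end{proof}

\begin{corollary}
\label{corollary:divisors}
The $G$-invariant effective $\QQ$-divisors $D\sim_{\QQ}-K_V$ are exactly the divisors $T+\frac1n\dv_V\varphi$ with $n>0$ and $0\ne\varphi\in W_n$.
\end{corollary}

\begin{proof}
Given $D$, write $nD=nT+\dv_V\varphi$. Then $G$ acts on $\varphi$ by a character.
The commutator subgroup of $G$ is $\CC^\ast$, so the square of this character is trivial.
By Lemma~\ref{lemma:invariants}, we get $\varphi^2\in W_{2n}$. The converse follows from the same lemma.
\end{proof}

\section{Quotient surface}
\label{section:surface}

Put $v=(p-q)/r$. By \eqref{equation:kappa} and \eqref{equation:s}, the identity $(p-q)^2=(p+q)^2-4pq$ becomes
\begin{equation}
\label{equation:affine}
v^2=(sr+b)^2+4s-4\kappa(r).
\end{equation}
We homogenize with a new variable $g$, giving $g,s,r,v$ the weights $1,1,2,3$.
The result is the sextic surface $S\subset\PP(1,1,2,3)$ defined by
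\begin{equation}
\label{equation:S}
v^2=(sr+bg^3)^2+4g^5s-4g^6\kappa(r/g^2).
\end{equation}
Its function field is $\CC(r,p)$. Let $\tau$ be its involution $v\mapsto-v$, which interchanges $p$ with~$q$.

Both $v^2$ and $r^3$ occur in \eqref{equation:S}, so $S$ misses the singular points of $\PP(1,1,2,3)$.
By adjunction, $\mathcal{O}_S(-K_S)\cong\mathcal{O}_S(1)$ and $K_S^2=1$.
Each member of the pencil $|-K_S|$, which is spanned by $g$ and $s$, is a $\tau$-invariant Weierstrass cubic.
So it is reduced and irreducible, with at worst a node or a cusp.

\begin{lemma}
\label{lemma:singularities}
The surface $S$ has exactly three singular points $P_2$, $P_3$, $P_5$.
Analytically near $P_k$, it is given by $f_1f_2=f_3^k$, where $\tau$ interchanges $f_1$ with $f_2$ and fixes $f_3$.
\end{lemma}

\begin{proof}
The part of $S$ where $gr\ne0$ is the surface \eqref{equation:pq} with $r\ne0$.
Its singular points are $P_2=\{p=q=1+r=0\}$ and $P_3=\{p=q=1+ur=0\}$. At these points we take
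\begin{equation}
\label{equation:local}
(f_1,f_2,f_3)=\begin{cases}
\big((1+ur)^{-3/2}p,\ (1+ur)^{-3/2}q,\ 1+r\big) & \text{for } k=2,\\
\big((1+r)^{-1}p,\ (1+r)^{-1}q,\ 1+ur\big) & \text{for } k=3.
\end{cases}
\end{equation}
Where $g\ne0$ and $r=0$, the surface is smooth, as one sees by differentiating \eqref{equation:affine} in $s$.

The Cartier divisor $g=0$ is the curve $v^2=s^2r^2-4u^3r^3$. This curve is smooth away from $P_5=(0:1:0:0)$, so $S$ is smooth at all its other points.
In the chart $s=1$, give $g$ weight $2$ and $r$ weight $5$. Then the right hand side of \eqref{equation:S} is $r^2+4g^5$ plus terms of higher weight.
By the Morse lemma with parameter $g$, it equals $\rho^2-f_3^5$ for local coordinates $\rho,f_3$ on the $(r,g)$-plane such that $f_3/g$ is a unit.
We take $f_1=\rho+v$ and $f_2=\rho-v$.
\end{proof}

Thus $P_k$ is a Du Val point of type $\mathbf{A}_{k-1}$. The formula $(f_1,f_2,f_3)=(\xi^k,\eta^k,\xi\eta)$ defines a map of germs
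$$
\nu_k\colon(\CC^2,0)\to(S,P_k)
$$
of degree $k$, which is \'etale outside the origin.
It is the quotient by $(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$, where $\zeta^k=1$, and $\tau$ lifts to $(\xi,\eta)\mapsto(\eta,\xi)$.
These transformations generate a dihedral group $\mathfrak{D}_k$. For $k=3$ and $k=5$, this group preserves no line through the origin.

Let $C_k$ be the member of $|-K_S|$ that contains $P_k$. In particular, $C_5=\{g=0\}$.

\begin{lemma}
\label{lemma:form-S}
The form $\omega=\frac{dr}{r}\wedge\frac{dp}{p}$ has divisor $-C_5$ on $S$.
\end{lemma}

\begin{proof}
Since $pq$ depends only on $r$, we have
$$
dr\wedge ds=\frac{dr\wedge(dp+dq)}{r^2}=\frac{p-q}{r^2}\,dr\wedge\frac{dp}{p}=v\,\omega.
$$
Up to a constant factor, $\omega$ is therefore the Poincar\'e residue on the affine surface \eqref{equation:affine}.
So its divisor is a multiple of $C_5$, and we know that $K_S\sim-C_5$.
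\end{proof}

\begin{remark}
By Lemma~\ref{lemma:invariants}, the anticanonical GIT quotient of $V$ by $G$ is $\PP(1,1,2)$.
The quotient by $\CC^\ast$ is its normalization in the field $\CC(r,p)$, that is, the surface $S$. This explains our terminology, but it is not needed below.
\end{remark}

\section{Anticanonical pencil}
\label{section:pencil}

We will use the following standard facts about effective $\QQ$-divisors on surfaces.
Log canonicity is preserved by convex combinations of boundaries.
It can be tested on a finite cover that is \'etale in codimension one \cite[Proposition~5.20]{KM}.
It holds at a smooth point where the boundary has multiplicity at most $1$.
The log canonical thresholds of a node, a cusp, a tacnode and an ordinary triple point of a plane curve are $1$, $\frac56$, $\frac34$ and $\frac23$.

\begin{lemma}
\label{lemma:pencil}
The curve $\nu_k^\ast C_k$ has a node at the origin, with two exceptions.
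If $k=3$ and $u=2$, it has an ordinary triple point. If $k=2$ and $u=\frac34$, it has a tacnode.
\end{lemma}

\begin{proof}
The curve $\nu_5^\ast C_5$ is $\xi\eta=0$.

The curve $C_3$ is $s=u(u+2)$, that is, $p+q=(1+ur)(2+(u+2)r)$. By \eqref{equation:local}, its pull-back is
$$
(u-1+\xi\eta)(\xi^3+\eta^3)=\xi\eta\big(u-2+(u+2)\xi\eta\big).
$$
The tangent cone is $\xi\eta=0$ for $u\ne2$, and $\xi^3+\eta^3=0$ for $u=2$.

The curve $C_2$ is $s=3u$, that is, $p+q=(1+r)(2+3ur)$.
Put $h=1+ur=1-u+u\xi\eta$ and $\beta=(3h-1)h^{-3/2}$.
By \eqref{equation:local}, the pull-back of $C_2$ is $\xi^2+\eta^2=\beta\xi\eta$.
Using $(3h-1)^2-4h^3=(h-1)^2(1-4h)$, we rewrite this as
$$
(2\xi-\beta\eta)^2=\frac{(h-1)^2}{h^3}\,\big(4u-3-4u\xi\eta\big)\,\eta^2.
$$
The fraction is a unit, and $\xi^\prime=2\xi-\beta\eta$ and $\eta$ are local coordinates. So we get a node for $u\ne\frac34$.
For $u=\frac34$ we have $\beta(0)=\pm2$. Giving $\xi^\prime$ weight $2$ and $\eta$ weight $1$, we obtain $\xi^{\prime2}=c\eta^4$ with $c\ne0$, up to terms of higher weight. This is a tacnode.
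\end{proof}

At smooth points of $S$, the members of $|-K_S|$ have threshold at least $\frac56$. Hence we obtain

\begin{corollary}
\label{corollary:pencil}
The pair $(S,\varepsilon C)$ is log canonical for every $C\in|-K_S|$.
\end{corollary}

The next lemma is a familiar argument from the study of weakly exceptional quotient singularities, cf.~\cite{CS-exceptional}.

\begin{lemma}
\label{lemma:local}
Let $\Delta$ be an effective $\QQ$-divisor on $(\CC^2,0)$ that is invariant under a finite linear group preserving no line through the origin.
If $\mult_0\Delta\leqslant2$, then $(\CC^2,\Delta)$ is log canonical at the origin.
\end{lemma}

\begin{proof}
Blow up the origin. Let $L$ be the exceptional curve, let $\widetilde{\Delta}$ be the proper transform of $\Delta$, and put $\mu=\mult_0\Delta$.
The divisor $\widetilde{\Delta}\vert_L$ is invariant and has degree $\mu\leqslant2$. Since the group fixes no point of $L$, all its coefficients are at most $1$.
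By inversion of adjunction \cite[Theorem~5.50]{KM}, the boundary $\widetilde{\Delta}+L$ is log canonical near $L$.
So is the log pull-back $\widetilde{\Delta}+(\mu-1)L$ of $\Delta$, because $\mu-1\leqslant 1$.
\end{proof}

Now we treat arbitrary divisors. As in \cite{Cheltsov}, we intersect them with a member of the pencil.

\begin{proposition}
\label{proposition:surface}
Let $D\sim_{\QQ}-K_S$ be a $\tau$-invariant effective $\QQ$-divisor. Then $(S,\varepsilon D)$ is log canonical.
\end{proposition}

\begin{proof}
Fix a point $P\in S$ and a curve $C\in|-K_S|$ through it.
If $D\ne C$, then $D=aC+(1-a)D^\prime$, where $0\leqslant a<1$, and $D^\prime\sim_{\QQ}-K_S$ is effective, $\tau$-invariant, and does not contain $C$.
By Corollary~\ref{corollary:pencil} and convexity, it is enough to treat the case $C\not\subset\mathrm{Supp}(D)$. Then
$$
(D\cdot C)_P\leqslant D\cdot C=1.
$$
If $S$ is smooth at $P$, this gives $\mult_PD\leqslant1$, and we are done.

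Let $P=P_k$. The curve $\nu_k^\ast C$ is singular at the origin, so the projection formula gives
$$
2\mult_0(\nu_k^\ast D)\leqslant(\nu_k^\ast D\cdot\nu_k^\ast C)_0=k\,(D\cdot C)_P\leqslant k.
$$
For $k=2$, the multiplicity is again at most $1$.
For $k=3$ and $k=5$, the divisor $\varepsilon\nu_k^\ast D$ is $\mathfrak{D}_k$-invariant and has multiplicity at most $\frac45\cdot\frac52=2$, so Lemma~\ref{lemma:local} applies.
\end{proof}

\section{The proof}
\label{section:proof}

We first transfer Proposition~\ref{proposition:surface} to the threefold.

\begin{proposition}
\label{proposition:threefold}
Let $D\sim_{\QQ}-K_V$ be a $G$-invariant effective $\QQ$-divisor. Then $(V,\varepsilon D)$ is log canonical.
\end{proposition}

\begin{proof}
By Corollary~\ref{corollary:divisors}, we have $D=T+\frac1n\dv_V\varphi$ with $\varphi\in W_n$.
Take a general $\psi\in W_2$. The divisor $M=T+\frac12\dv_V\psi$ is effective by the same corollary. On $S$, put
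$$
D_S=C_5+\tfrac1n\dv_S\varphi,\qquad M_S=C_5+\tfrac12\dv_S\psi.
$$
The divisor $nD_S$ is cut out by a form of degree $n$ in $g,s,r$. So $D_S$ is effective and $\tau$-invariant, and $(S,\varepsilon D_S)$ is log canonical by Proposition~\ref{proposition:surface}.
The divisor $2M_S$ is a general member of the linear system spanned by $g^2$, $gs$, $s^2$ and $r$, which has no base points on $S$.
By Bertini's theorem on a log resolution, the pair
\begin{equation}
\label{equation:pair-S}
\big(S,\ \varepsilon D_S+(1-\varepsilon)M_S\big)
\end{equation}
is log canonical as well.

For any normal projective model $Y$ of the field $\CC(r,p,\theta)$, define a $\QQ$-divisor, not necessarily effective, by
$$
B_Y=-\dv_Y\Omega+\frac{\varepsilon}{n}\dv_Y\varphi+\frac{1-\varepsilon}{2}\dv_Y\psi.
$$
Taking $K_Y=\dv_Y\Omega$, we see that $K_{Y^\prime}+B_{Y^\prime}=f^\ast(K_Y+B_Y)$ for every morphism of models $f\colon Y^\prime\to Y$.
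Any two models have a common resolution. Hence, if $(Y,B_Y)$ is log canonical for one model, it is log canonical for all of them.

Take $Y=S\times\PP^1$, with coordinate $\theta$ on the second factor. Since $\Omega=\omega\wedge\frac{d\theta}{\theta}$, Lemma~\ref{lemma:form-S} gives
$$
B_Y=\big(\varepsilon D_S+(1-\varepsilon)M_S\big)\times\PP^1+S\times\{0\}+S\times\{\infty\}.
$$
This boundary is log canonical because \eqref{equation:pair-S} is.
Therefore $(V,B_V)$ is log canonical. By Lemma~\ref{lemma:form}, we have
$$
B_V=\varepsilon D+(1-\varepsilon)M\geqslant\varepsilon D,
$$
so $(V,\varepsilon D)$ is log canonical too.
\end{proof}

The passage from divisors to linear systems is standard, cf.~\cite[\S7]{CS} and \cite[Lemma~2.3]{Fujita}.

\begin{corollary}
\label{corollary:lower}
The inequality $\alpha_G(V)\geqslant\varepsilon$ holds.
\end{corollary}

\begin{proof}
A non-empty $G$-invariant linear system $\mathcal{D}\subset|-nK_V|$ has a $\CC^\ast$-invariant member $D_0$.
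The divisor $D=\frac{1}{2n}(D_0+\iota(D_0))$ is $G$-invariant, and its order along any prime divisor over $V$ is at least that of $\frac1n\mathcal{D}$.
So $(V,\frac{\varepsilon}{n}\mathcal{D})$ is log canonical by Proposition~\ref{proposition:threefold}.
\end{proof}

It remains to see that the bound is attained. In the notation of \cite{CS}, the divisors used below are $\mathcal{R}$, $T_{15}^{\prime\prime}$ and $T_{15}^{\prime}$.

\begin{lemma}
\label{lemma:upper}
The inequality $\alpha_G(V)\leqslant\varepsilon$ holds.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:KP}, the $G$-invariant divisor $\frac12R\sim_{\QQ}-K_V$ has multiplicity $\frac52$ along the curve $\mathcal{C}$. Thus $\alpha_G(V)\leqslant\frac45$.

For $k=2$ and $k=3$, consider the $G$-invariant divisor
$$
T_k=T+\dv_V\big(s-s(P_k)\big)\in|-K_V|.
$$
In the coordinates $(x,y,t,w)$, define embeddings $\sigma_k\colon(\CC^2,0)\to U$ by
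\begin{align*}
\sigma_2(\xi,\eta)&=\big(\xi,\sqrt{1+ur},\sqrt{1+ur},\eta\big), &&\text{where } 1+r=\xi\eta,\\
\sigma_3(\xi,\eta)&=\big(\sqrt{1+r},\eta,\xi,\sqrt{1+r}\big), &&\text{where } 1+ur=\xi\eta.
\end{align*}
By \eqref{equation:local}, the functions $r,p,q$ have the same pull-backs under $\sigma_k$ and $\nu_k$. Hence $\sigma_k^\ast T_k=\nu_k^\ast C_k$.
The images of $\sigma_2$ and $\sigma_3$ are given by $y/t=1$ and $x/w=1$, respectively. These ratios have non-zero weights, so the images are transversal to the $\CC^\ast$-orbits.
Therefore, near $\sigma_k(0)$, the pair $(V,T_k)$ is the product of $(\CC^2,\nu_k^\ast C_k)$ and a disc.
By Lemma~\ref{lemma:pencil}, we get $\alpha_G(V)\leqslant\frac34$ for $u=\frac34$, and $\alpha_G(V)\leqslant\frac23$ for $u=2$.
\end{proof}

Corollary~\ref{corollary:lower} and Lemma~\ref{lemma:upper} together prove Theorem~\ref{theorem:main}.

\end{document}
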